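\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Nonideal measurements in EPR experiments, and the dispensability of von Neumann-L\"uders projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonideal measurement on one particle of an EPR pair does not prepare the other particle in the state prescribed by the projection postulate. Here it is determined how nonideal the measurement must be for the prepared states to be explicable without any projection, by selection from a fixed ensemble. A necessary and sufficient condition is derived for every finite dimension $d$ and every nonideality matrix. It turns out to be the same for generalized observables (POVMs) with integer traces as for standard observables with the corresponding degeneracies. For white noise integrality can be dropped: the threshold visibility of all POVMs whose elements have trace at least one is exactly $(\frac12+\dots+\frac1d)/(d-1)$. Both results follow from a coupling, available for every POVM, of a uniformly distributed pure state to the Dirichlet distribution.
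\end{abstract}

\noindent\textbf{Keywords:} von Neumann-L\"uders projection, conditional preparation, nonideal measurement, EPR steering

\section{Conditional preparation, projection or selection?}\label{sec1}

Let two particles, each with a Hilbert space of dimension $d\geq2$, be in the state
\begin{equation}\label{epr}
|\psi_{\rm EPR}\rangle=\sum_{j=1}^d c_j|j\rangle|j\rangle,\qquad c_j\neq0 .
\end{equation}
According to the projection postulate, finding particle 1 in $|j\rangle$ leaves particle 2 in $|j\rangle$. De Muynck \cite{dM} has treated this transition as a conditional preparation, and has shown that it requires the measurement on particle 1 to be ideal.

To state his result, let $\{M_a\}_{a=1}^n$ be a positive operator-valued measure (POVM) of particle 1, with nonzero elements. A \emph{nonideal} measurement of it \cite{MdM} is a POVM with finitely many elements
\begin{equation}\label{nonideal}
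N_m=\sum_a\lambda_{ma}M_a,\qquad \lambda_{ma}\geq0,\qquad\sum_m\lambda_{ma}=1 .
\end{equation}
Pointer position $m$ prepares particle 2 in the unnormalized state
\begin{equation}\label{cond}
\sigma_m=\Tr_1\,(N_m\otimes I)\pr{\psi_{\rm EPR}}=CN_m^TC^\dagger,\qquad C=\sum_jc_j\pr{j} .
\end{equation}
For $M_a=\pr{a}$ this gives $\sigma_m=\sum_a\lambda_{ma}|c_a|^2\pr{a}$, the final result of \cite{dM}. It agrees with the postulate only if $\lambda_{ma}=\delta_{ma}$.

This tells us when the postulate is exactly true, but not when we can do without it. For a single observable, conditional preparation can always be read as the selection of a subensemble. Projection at a distance becomes an issue only because the observable can be chosen freely. We shall say that a family of measurements has a \emph{selection model} if there is one ensemble of states $\omega_\xi$ of particle 2, with probability distribution $\pi$, such that for every measurement of the family
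\begin{equation}\label{lhs}
\sigma_m=\int\pi(\dd\xi)\,p(m|\xi)\,\omega_\xi .
\end{equation}
The probabilities $p(m|\xi)$ may depend on the measurement, but the ensemble may not. This is the local hidden state model of Wiseman, Jones and Doherty \cite{WJD}, whose absence is called steering. For the state (\ref{epr}) it exists precisely when the measurements are jointly measurable \cite{JM}. Our question is for which matrices $\lambda$ this happens.

The case studied most is that of white noise with visibility $r\in[0,1]$, combined with a detector efficiency $\eta\in(0,1]$:
\begin{equation}\label{white}
N_m=\eta\Big(rM_m+(1-r)\frac{w_m}{d}I\Big)\quad(m\geq1),\qquad N_0=(1-\eta)I,\qquad w_m=\Tr\,M_m .
\end{equation}
We call the $w_a$ the \emph{weights} of the POVM. They add up to $d$. For a standard (projection-valued) observable they are the degeneracies of the eigenvalues. For $\eta=1$ all standard observables have a common selection model if and only if \cite{WJD,Almeida}
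\begin{equation}\label{harm}
r\leq\frac{H_d-1}{d-1},\qquad H_d=1+\frac12+\dots+\frac1d .
\end{equation}
Sekatski \cite{Sek} found the corresponding region for all $\eta$, and conjectured that it is the same for all POVMs. For $\eta=1$ this is the steering problem for isotropic states.

For $d=2$ and $\eta=1$ the conjecture was proved by Zhang and Chitambar and by Renner \cite{qubit}. Recently Zhang and Chen \cite{ZC} solved the analogous problem for Werner states in every dimension. That problem corresponds to negative $r$, and for $d\geq3$ it is different from ours. For $d\geq3$ the models known for POVMs stay well short of the conjectured boundary. Barrett's method \cite{Barrett} gives \cite{Almeida}
\begin{equation}\label{barrett}
r\leq\frac{3d-1}{d(d+1)}\Big(1-\frac1d\Big)^{d-1} .
\end{equation}
Simulation of POVMs by standard observables gives a small constant fraction of (\ref{harm}) \cite{KO}. With loss there is the sufficient condition $\eta\leq(1-r)^{d-1}$ \cite{SGUB}, which for $r\geq1/2$ lies a factor $d$ below Sekatski's boundary.

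In section~\ref{sec2} we construct selection models for arbitrary POVMs, under a condition on $\lambda$ that involves the POVM only through its weights. In section~\ref{sec3} this condition is shown to be necessary for integer weights, even if only standard observables are measured. This settles the question for these weights, for all matrices $\lambda$ and in all dimensions. In particular it proves Sekatski's conjecture for POVMs with integer weights. In section~\ref{sec4} the threshold (\ref{harm}) is extended to all POVMs with real weights $w_a\geq1$, as one member of a family of exact thresholds. The conjecture is not settled here for POVMs having a weight below 1, nor for noninteger weights when $\eta<1$.

\section{Uniform ensemble, stick breaking, and the Dirichlet distribution}\label{sec2}

By a \emph{rule} we mean a finite family of nonnegative measurable functions, one for each $m$, adding up to 1. Let $\psi$ be a uniformly distributed unit vector of $\mathbb{C}^d$, as in Werner's model \cite{Werner}. A family of measurements has a selection model if for each of its members there is a rule $p(m|\psi)$ such that
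\begin{equation}\label{haar}
N_m=d\,\E\big[p(m|\psi)\pr{\psi}\big].
\end{equation}
Indeed, by (\ref{cond}) we then get (\ref{lhs}) with the pure states $C\bar\psi/\|C\bar\psi\|$, taken with density $d\|C\bar\psi\|^2$ relative to the uniform distribution. This ensemble does not depend on the measurement.

We first describe a random step that displaces $\psi$ toward a given unit vector $\phi$. Let $\beta$ have density $d(1-\beta)^{d-1}$ on $[0,1]$, let $\epsilon=\pm1$ with equal probabilities, and let $\psi,\beta,\epsilon$ be independent. With $e^{i\theta}$ the phase of $\langle\phi|\psi\rangle$, put
\begin{equation}\label{step}
\psi'=\sqrt{1-\beta}\;\psi+i\epsilon e^{i\theta}\sqrt\beta\;\phi .
\end{equation}
A displacement in quadrature with a random sign was used by Zhang and Chen \cite{ZC}, for Gaussian vectors and with a fixed small size. Here it is combined with a contraction and has a random size, whose distribution is essential.

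Because of the factor $i$ the vector $\psi'$ is normalized. The terms of $\pr{\psi'}$ linear in $\epsilon$ average out, so that
\begin{equation}\label{mean}
\E_\epsilon\pr{\psi'}=(1-\beta)\pr{\psi}+\beta\pr{\phi} .
\end{equation}
To find the distribution of $\psi'$, write
\[
\psi=\sqrt{1-v}\,e^{i\theta}\phi+\sqrt v\,\chi .
\]
Here $v,\theta,\chi$ are independent, $v$ has density $(d-1)v^{d-2}$, $\theta$ is uniform, and $\chi$ is a uniform unit vector orthogonal to $\phi$. The vector $\psi'$ has the same $\chi$, and $v'=(1-\beta)v$. Its phase $\theta'$ differs from $\theta$ by a function of $v,\beta,\epsilon$, and hence is uniform and independent of $(v',\chi)$. The density of $v'$ is
\[
\int_{v'}^1 d\,s^{d-1}\,(d-1)\Big(\frac{v'}{s}\Big)^{d-2}\frac{\dd s}{s}=d(1-v')\cdot(d-1)v'^{\,d-2}.
\]
Since $1-v'=|\langle\phi|\psi'\rangle|^2$, the vector $\psi'$ has density $d|\langle\phi|\psi'\rangle|^2$ relative to the uniform distribution.

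Now take any POVM, and put $\rho_a=M_a/w_a$. Independently of $\psi,\beta,\epsilon$, draw a label $A$ with probabilities $w_a/d$. Then draw $\phi$ from an eigenbasis of $\rho_A$, with the eigenvalues as probabilities. The density of $\psi'$ becomes
\[
\sum_a\frac{w_a}{d}\,d\,\langle\psi'|\rho_a|\psi'\rangle=\sum_a\langle\psi'|M_a|\psi'\rangle=1 .
\]
Thus the step leaves the uniform distribution invariant, while by (\ref{mean})
\begin{equation}\label{mean2}
\E\big[\pr{\psi'}\;\big|\;\psi,\beta,A\big]=(1-\beta)\pr{\psi}+\beta\rho_A .
\end{equation}

The step can therefore be repeated. Let $(\beta_k,A_k,\phi_k,\epsilon_k)$, $k=1,2,\dots$, be independent copies of its random data. Let $\Xi$ denote the sequence of all pairs $(\beta_k,A_k)$, and put
\begin{equation}\label{sticks}
V_k=\beta_k\prod_{j<k}(1-\beta_j),\qquad R_L=\prod_{j\leq L}(1-\beta_j),\qquad X=\sum_{k\geq1}V_k\,\rho_{A_k}.
\end{equation}
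We have $\sum_{k\leq L}V_k=1-R_L$ and $\E R_L=(d/(d+1))^L$. Hence $\sum_kV_k=1$ almost surely.

Start from an independent uniform vector, and apply the steps numbered $L,L-1,\dots,1$, in this order. Each step is independent of the vector on which it acts, so the resulting vector $\psi^{(L)}$ is uniform. Repeated use of (\ref{mean2}) gives
\begin{equation}\label{iter}
\E\big[\pr{\psi^{(L)}}\;\big|\;\Xi\big]=\sum_{k\leq L}V_k\,\rho_{A_k}+R_L\frac{I}{d} .
\end{equation}
This differs from $X$ by at most $2R_L$ in trace norm.

Given any rule $f_m(\Xi)$, define the rule $p_L(m|\psi)=\E[f_m(\Xi)\,|\,\psi^{(L)}=\psi]$. By (\ref{iter}),
\[
\E\big[p_L(m|\psi)\pr{\psi}\big]=\E\big[f_m(\Xi)\pr{\psi^{(L)}}\big]\longrightarrow\E[f_m(\Xi)X]\qquad(L\to\infty).
\]
The rules on a probability space form a closed, bounded and convex subset of a finite product of $L^2$ spaces, and hence a weakly compact one. So a subsequence of the $p_L$ converges weakly to a rule $p$. We conclude that every POVM of the form
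\begin{equation}\label{master}
N_m=d\,\E[f_m(\Xi)X]
\end{equation}
satisfies (\ref{haar}).

It remains to identify $X$. We have $X=\sum_aD_a\rho_a$, with $D_a=\sum_{k:A_k=a}V_k$. Sethuraman's theorem \cite{Seth} states that, for $\beta_k$ and $A_k$ distributed as above, the vector $D$ has the Dirichlet distribution with parameters $w_1,\dots,w_n$. This is the distribution of $(G_1,\dots,G_n)/S$, where $S=\sum_aG_a$ and the $G_a$ are independent gamma variables with densities $g_{w_a}$,
\[
g_w(x)=\frac{x^{w-1}e^{-x}}{\Gamma(w)},\qquad x>0 .
\]
The sum $S$ has mean $d$, and is independent of $D=G/S$. Therefore any rule $h_m(G)$ defines a rule $f_m(D)=\E[S\,h_m(G)|D]/d$, for which $d\,\E[f_m(D)D_a]=\E[h_m(G)G_a]$. Inserting it in (\ref{master}) yields (\ref{nonideal}) with
\begin{equation}\label{star}
\lambda_{ma}=\frac1{w_a}\,\E[h_m(G)\,G_a].
\end{equation}
We have thus obtained our first result.

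\medskip\noindent
\emph{Let $\{M_a\}$ be any POVM, with real weights $w_a>0$. If $\lambda$ has the form (\ref{star}) for some rule $h$, then the nonideal measurement (\ref{nonideal}) satisfies (\ref{haar}). All measurements obtained in this way have a common selection model.}
\medskip

Since $x\,g_w(x)/w=g_{w+1}(x)$, condition (\ref{star}) has a simple meaning. The ideal result $a$ raises the shape parameter of $G_a$ by one, and the pointer is allowed to depend on $a$ only through the noisy signals $G_1,\dots,G_n$.

\section{Integer weights and EPR}\label{sec3}

Let the weights now be integers. Then there is a standard observable with spectral projections $P_a$ of ranks $w_a$. Suppose that the measurements $N^U_m=\sum_a\lambda_{ma}UP_aU^\dagger$, with $U$ an arbitrary unitary operator, have a selection model. We derive a condition on $\lambda$ by averaging over $U$, as was done for white noise in \cite{WJD}.

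Put $\Omega_\xi=(C^{-1}\omega_\xi(C^\dagger)^{-1})^T\geq0$. By (\ref{cond}) and (\ref{lhs}),
\[
N_m^U=\int\pi(\dd\xi)\,p_U(m|\xi)\,\Omega_\xi,\qquad\int\pi(\dd\xi)\,\Tr\,\Omega_\xi=d .
\]
For any real matrix $z_{ma}$ and any $U$ it follows that
\[
\sum_{m,a}z_{ma}\lambda_{ma}w_a=\sum_{m,a}z_{ma}\Tr\,(N^U_mUP_aU^\dagger)\leq\int\pi(\dd\xi)\max_m\sum_az_{ma}\Tr\,(\Omega_\xi UP_aU^\dagger).
\]
Expand $\Omega_\xi$ in its eigenvectors, and bound the maximum of the sum by the sum of the maxima. Then average over the Haar measure of $U$. For a unit vector $e$, the vector $U^\dagger e$ is distributed as $y/\|y\|$, with $y$ a standard complex Gaussian vector. The $\|P_ay\|^2$ are independent gamma variables with shapes $w_a$, so the numbers $\langle e|UP_aU^\dagger|e\rangle$ are distributed as the $D_a$. The resulting bound is $d\,\E\max_m\sum_az_{ma}D_a$, that is,
\begin{equation}\label{ineq}
\sum_{m,a}z_{ma}\lambda_{ma}w_a\leq\E\max_m\sum_az_{ma}G_a\qquad\mbox{for all real }z .
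\end{equation}

The matrices (\ref{star}) form a compact convex set, being the image of the weakly compact set of rules under a continuous linear map. Over this set the maximum of the left-hand side of (\ref{ineq}) equals the right-hand side. It is attained by the rule choosing an $m$ that maximizes $\sum_az_{ma}G_a$. By the separation theorem, (\ref{ineq}) therefore implies (\ref{star}). Together with section~\ref{sec2} this proves our main result.

\medskip\noindent
\emph{For any state (\ref{epr}), any positive integers $w_a$ with sum $d$, and any nonideality matrix $\lambda$, the following statements are equivalent.}
\begin{itemize}
\item[(i)] \emph{The nonideal measurements (\ref{nonideal}) of all standard observables with degeneracies $w_a$ have a selection model.}
\item[(ii)] \emph{The nonideal measurements (\ref{nonideal}) of all POVMs with weights $w_a$ have a selection model.}
\item[(iii)] \emph{The matrix $\lambda$ has the form (\ref{star}).}
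\item[(iv)] \emph{The matrix $\lambda$ satisfies (\ref{ineq}).}
\end{itemize}

The implication from (i) to (ii) is not a matter of mixing standard observables. For instance, let $d=4$ and $M_a=\frac12\pr{t_a}\otimes I_2$, where $t_1,\dots,t_4$ are qubit states forming a regular tetrahedron. All weights equal 1. Any POVM occurring in a convex decomposition of this one has elements $\pr{t_a}\otimes Q_a$, and linear independence of the $\pr{t_a}$ forces $Q_a=\frac12I_2$. So this POVM is extremal without being projection-valued.

Because $G_a>0$ almost surely, each row of a matrix (\ref{star}) is either zero or strictly positive. Hence no selection model exists as soon as some pointer position that can occur excludes one of the ideal results. In particular, for $n\geq2$ inefficiency alone never makes projection dispensable, as is known for nondegenerate observables \cite{Sek}.

Let us apply the criterion to inefficiency combined with noise, as in (\ref{white}). Let $d=k\tau$, with integers $\tau\geq1$ and $k\geq2$, and consider $k$ outcomes of weight $\tau$. Write $D_*=\max_aD_a$, and choose $s$ such that $\Pr(D_*>s)=\eta$. As in \cite{Sek}, use the rule that reports the index of the largest $D_a$ if $D_*>s$, and reports 0 otherwise. By permutation symmetry it gives
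\[
\lambda_{0a}=1-\eta,\qquad\lambda_{aa}=\E[D_*;\,D_*>s],
\]
with all remaining entries equal. Here $\E[\,\cdot\,;B]$ is the expectation restricted to the event $B$. This is the measurement (\ref{white}), with $r$ given by equality in
\begin{equation}\label{loss}
\eta\,\frac{1+(k-1)r}{k}\leq\E[D_*;\,D_*>s].
\end{equation}
Smaller values of $r$ are obtained by mixing with the constant rule belonging to $r=0$.

Conversely, take $z_{ma}=\delta_{ma}$ for $m\geq1$ and $z_{0a}=s$. After division by $d$, inequality (\ref{ineq}) reads
\[
\eta\,\frac{1+(k-1)r}{k}+s(1-\eta)\leq\E\max(D_*,s)=\E[D_*;\,D_*>s]+s(1-\eta),
\]
which is (\ref{loss}). Finally, an element of weight $j\tau$ can be split into $j$ equal elements of weight $\tau$, and merging their pointer positions afterwards preserves the form (\ref{white}). This gives the following result.

\medskip\noindent
\emph{The measurements (\ref{white}) of all POVMs whose weights are multiples of $\tau$ have a selection model if and only if (\ref{loss}) holds.}
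\medskip

For $\tau=1$ this is Sekatski's region, now established for all POVMs with integer weights. For $r\geq1/2$ it is $\eta\leq d(1-r)^{d-1}$. The cases $\tau>1$ give the boundary for equally degenerate observables, for which the relevant projection is L\"uders'.

\section{General theory for real weights}\label{sec4}

The result of section~\ref{sec2} does not require integer weights. We now use it for white noise with $\eta=1$, assuming only that $w_a\geq\tau$ for all $a$, where $\tau$ is a real number with $0<\tau<d$. Reporting the largest $G_a$ will no longer do, since with unequal weights the resulting noise need not be white. If $w_a=j\tau$, then $G_a$ is a sum of $j$ independent variables of shape $\tau$, and the rule of section~\ref{sec3} uses the largest of them. We need a substitute for this largest term when $j$ is not an integer.

Let $F_w$ be the distribution function belonging to $g_w$, and abbreviate $F=F_\tau$. Differentiation shows that
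\begin{equation}\label{partial}
\int_0^xy\,g_w(y)\,\dd y=wF_w(x)-x\,g_w(x).
\end{equation}
For $w\geq\tau$ put $q=w/\tau$, and let $Y$ have distribution function $F^q$. Define
\[
\mu(t)=\frac{1}{\tau F(t)}\int_0^ty\,g_\tau(y)\,\dd y,\qquad u_w(t)=t+(w-\tau)\mu(t).
\]
The function $\mu$ increases to 1, so $u_w$ is strictly increasing. We have
\begin{equation}\label{partial2}
\E[u_w(Y);\,Y\leq t]=w\,\mu(t)F(t)^q=wF(t)^q-t\,(F^q)'(t).
\end{equation}
The first equality follows by differentiating $w\mu F^q=qF^{q-1}\int_0^ty\,g_\tau(y)\,\dd y$, and the second from (\ref{partial}). In particular $u_w(Y)$ has mean $w$.

We want to couple $Y$ to a gamma variable $G$ of shape $w$ in such a way that
\begin{equation}\label{mart}
\E[G\,|\,Y]=u_w(Y).
\end{equation}
For this we use Strassen's theorem in its one-dimensional form \cite{Strassen}. Let $Z_1,Z_2$ be integrable variables with equal means and quantile functions $Q_1,Q_2$. If $\int_0^pQ_2\leq\int_0^pQ_1$ for all $p\in(0,1)$, then they can be coupled so that $\E[Z_2|Z_1]=Z_1$. Take $Z_1=u_w(Y)$ and $Z_2=G$. By (\ref{partial}) and (\ref{partial2}) the hypothesis amounts to
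\begin{equation}\label{key}
x\,g_w(x)\geq t\,(F^q)'(t)\qquad\mbox{whenever}\quad F_w(x)=F(t)^q,\quad x,t>0 .
\end{equation}
(For $\tau=1$, related comparisons of $F_w$ with $(1-e^{-t})^w$ are due to Alzer \cite{Alzer}.)

To prove (\ref{key}), put $c=x/t$ and $\Delta(y)=F_w(cy)-F(y)^q$. This function vanishes at $0$, at $t$, and at infinity. By Rolle's theorem $\Delta'$ vanishes at two points $y_1,y_2$ with $0<y_1<t<y_2$. Using $w-\tau=(q-1)\tau$, we find for the logarithm of the ratio of the two terms of $\Delta'$
\[
\ell(y)=\ln\frac{c\,g_w(cy)}{(F^q)'(y)}=\mbox{const}+(1-c)y-(q-1)\ln\frac{F(y)}{y^\tau} .
\]
The function $F(y)/y^\tau=\Gamma(\tau)^{-1}\int_0^1v^{\tau-1}e^{-yv}\,\dd v$ is log-convex, by H\"older's inequality. Since $q\geq1$, the function $\ell$ is concave. It vanishes at $y_1$ and $y_2$, so $\ell(t)\geq0$. This is (\ref{key}).

Now choose independent pairs $(G_a,Y_a)$ satisfying (\ref{mart}) with $w=w_a$. Let $B_m$ be the event that $Y_m$ is the largest of the $Y_a$, and take the rule $h_m(G)=\Pr(B_m|G)$. The exponents $q_a=w_a/\tau$ add up to $\kappa=d/\tau$, and $q_m/\kappa=w_m/d$. Conditioning on $Y_m=t$ and using (\ref{mart}) and (\ref{partial2}), we get for $a\neq m$
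\[
\E[G_a;B_m]=\int w_a\,\mu\,F^{\kappa-q_m}\,\dd F^{q_m}=w_a\frac{w_m}{d}\int\mu\,\dd F^\kappa ,
\]
whereas
\[
\E[G_m;B_m]=\int u_{w_m}F^{\kappa-q_m}\,\dd F^{q_m}=\frac{w_m}{d}\int\big(t+(w_m-\tau)\mu(t)\big)\,\dd F^\kappa(t).
\]
Write $\bar\mu=\int\mu\,\dd F^\kappa$ and $T=\int t\,\dd F^\kappa(t)$. Then (\ref{star}) becomes
\[
\lambda_{ma}=\frac{T-\tau\bar\mu}{d}\,\delta_{ma}+\bar\mu\,\frac{w_m}{d}.
\]
The columns add up to 1, so this is exactly white noise, with $r=1-\bar\mu=(T-\tau\bar\mu)/d$. Eliminating $\bar\mu$ we find the visibility
\begin{equation}\label{rtau}
r_d(\tau)=\frac{T-\tau}{d-\tau},\qquad T=\int_0^\infty\big(1-F_\tau(t)^{d/\tau}\big)\,\dd t .
\end{equation}
Smaller visibilities again follow by mixing with a constant rule.

If $\tau$ is an integer and $d=k\tau$, then $T$ is the mean of the largest of $k$ independent gamma variables of shape $\tau$. Hence $T=d\,\E D_*$, and $r\leq r_d(\tau)$ is just the necessary condition (\ref{loss}) at $\eta=1$. For $\tau=1$ the substitution $v=1-e^{-t}$ gives $T=\int_0^1(1-v^d)/(1-v)\,\dd v=H_d$. We have thus proved the following.

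\medskip\noindent
\emph{For $\eta=1$ and $0<\tau<d$, the measurements (\ref{white}) of all POVMs with weights $w_a\geq\tau$ have a selection model if $r\leq r_d(\tau)$. If $\tau$ is an integer dividing $d$, this condition is also necessary. In particular, in every dimension the exact threshold of all POVMs with weights at least 1 is $(H_d-1)/(d-1)$.}
\medskip

For $c_j=d^{-1/2}$ the noise can be transferred from the measurement to the state, so these are also the steering thresholds of isotropic states for the same classes of POVMs. For $d=2\tau$ one finds $r_d(\tau)=4^{-\tau}\binom{2\tau}{\tau}$, the constant obtained for two-valued measurements by Bluhm and Nechita \cite{BN}.

If no lower bound on the weights is imposed, we can still use (\ref{master}) directly. Report the label $A_k$ belonging to the largest of the $V_k$, to be denoted by $V_*$. The labels are independent of each other and of the $V_k$, and $\E\rho_{A_k}=I/d$. Hence (\ref{master}) equals (\ref{white}) with $\eta=1$ and $r=\E V_*$, for \emph{every} POVM. To estimate this visibility, note that for $s<1/2$
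\[
\Pr(V_1>s,\,V_2>s)=\int_s^{1-s}\frac{d\,(1-v-s)^d}{1-v}\,\dd v\leq(1-2s)^d ,
\]
so that $\E\min(V_1,V_2)\leq1/(2d+2)$. With $\E V_1=1/(d+1)$ and $\E V_2=d/(d+1)^2$ this gives
\begin{equation}\label{all}
\E V_*\geq\E\max(V_1,V_2)\geq\frac{3d+1}{2(d+1)^2}.
\end{equation}
For every $d\geq3$ even this crude estimate exceeds (\ref{barrett}), because $(1-1/d)^{d-1}\leq4/9$ and $9d(3d+1)>8(d+1)(3d-1)$.

For weights below 1 the present method does not reach (\ref{harm}), which is attained by $r_d(\tau)$ at $\tau=1$. The restriction $w\geq\tau$ is needed for the concavity of $\ell$. When all weights are at least 1, however, generalized observables cease to provide evidence of projection at a distance at exactly the same level of white noise as standard observables do.

\begin{thebibliography}{99}

\bibitem{dM} W.~M. de Muynck, \emph{Von Neumann-L\"uders projection, and its applicability to EPR experiments}, arXiv:0810.0983 (2008).

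\bibitem{MdM} H.~Martens and W.~M. de Muynck, Found. Phys. \textbf{20}, 255 (1990).

\bibitem{WJD} H.~M. Wiseman, S.~J. Jones and A.~C. Doherty, Phys. Rev. Lett. \textbf{98}, 140402 (2007).

\bibitem{JM} M.~T. Quintino, T.~V\'ertesi and N.~Brunner, Phys. Rev. Lett. \textbf{113}, 160402 (2014); R.~Uola, T.~Moroder and O.~G\"uhne, Phys. Rev. Lett. \textbf{113}, 160403 (2014).

\bibitem{Almeida} M.~L. Almeida, S.~Pironio, J.~Barrett, G.~T\'oth and A.~Ac\'{\i}n, Phys. Rev. Lett. \textbf{99}, 040403 (2007).

\bibitem{Sek} P.~Sekatski, \emph{Compatibility of projective measurements subject to white noise and loss}, arXiv:2304.08548 (2023).

\bibitem{qubit} Y.~Zhang and E.~Chitambar, Phys. Rev. Lett. \textbf{132}, 250201 (2024); M.~J. Renner, Phys. Rev. Lett. \textbf{132}, 250202 (2024).

\bibitem{ZC} Y.-X. Zhang and J.-L. Chen, \emph{Exact POVM steering bound for high-dimensional Werner states}, arXiv:2612.03902 (2026).

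\bibitem{Barrett} J.~Barrett, Phys. Rev. A \textbf{65}, 042302 (2002).

\bibitem{KO} M.~Kotowski and M.~Oszmaniec, \emph{Pretty-good simulation of all quantum measurements by projective measurements}, arXiv:2501.09339 (2025).

\bibitem{SGUB} P.~Sekatski, F.~Giraud, R.~Uola and N.~Brunner, \emph{Unlimited one-way steering}, arXiv:2304.03888 (2023).

\bibitem{Werner} R.~F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).

\bibitem{Seth} J.~Sethuraman, Statistica Sinica \textbf{4}, 639 (1994).

\bibitem{Strassen} V.~Strassen, Ann. Math. Statist. \textbf{36}, 423 (1965); for the quantile form see M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic Orders}, Springer, 2007, section 3.A.

\bibitem{Alzer} H.~Alzer, Math. Comp. \textbf{66}, 771 (1997).

\bibitem{BN} A.~Bluhm and I.~Nechita, Quantum \textbf{6}, 656 (2022).

\end{thebibliography}

\end{document}
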